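\documentclass[11pt,reqno]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amsthm,amssymb,mathrsfs,esint}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\eps}{\epsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\scrL}{\mathscr{L}}
\newcommand{\scrA}{\mathscr{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ol}{\overline}
\newcommand{\Lip}{\mathrm{Lip}}
\DeclareMathOperator*{\esssup}{ess\,sup}

\begin{document}

\title[Non-local HJB equations of every order]{Stochastic homogenization of non-local Hamilton--Jacobi--Bellman equations of every order in dynamic environments}
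\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove almost sure homogenization of Hamilton--Jacobi--Bellman equations with a L\'evy operator in space-time stationary ergodic media. The Hamiltonian need only be convex, continuous in space, locally bounded and superlinear, the last two uniformly in the environment. This removes the additional hypotheses and the power growth from a theorem of Jing and Zhang, allows time dependence, and extends the range of stable orders from $(1,2)$ to $(0,2]$. At order one the non-local term survives in the limit. The operator may also contain a random degenerate diffusion and random jumps with a first moment. The proof uses a coalescing coupling and a subadditive cost in place of correctors.

\bigskip
\noindent{\bf Mathematics subject classification (MSC 2020)}: 35B27, 47G20, 49L20, 60K37.
\end{abstract}

\maketitle

\section{Introduction}

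This paper concerns the limit as $\eps\to0$ of the non-local Hamilton--Jacobi--Bellman (HJB) equation
\begin{equation}\label{HJB0}
\left\{
\begin{aligned}
&\partial_t u_\eps=\eps^{\alpha-1}\scrL u_\eps+H\big(\nabla u_\eps,\tau_{(t/\eps,x/\eps)}\omega\big), &&(t,x)\in(0,\infty)\times\R^n,\\
&u_\eps(0,x)=u_0(x), &&x\in\R^n.
\end{aligned}
\right.
\end{equation}
The Hamiltonian is convex in the gradient and oscillates through the space-time shifts $\tau$ of a random environment $\omega$. The operator $\scrL$ generates a symmetric $\alpha$-stable process. The model cases are the Laplacian, for $\alpha=2$, and
\[
\scrL\phi(x)=\mathrm{p.v.}\int_{\R^n}\big[\phi(x+y)-\phi(x)\big]\frac{K(\hat y)}{|y|^{n+\alpha}}\dd y,\qquad \hat y=\frac y{|y|},
\]
with $K$ even and nonnegative, for $0<\alpha<2$.

For first order equations, periodic homogenization goes back to Lions, Papanicolaou and Varadhan \cite{LPV}. The convex random case is due to Souganidis \cite{So} and to Rezakhanlou and Tarver \cite{RT}. Viscous equations in static random media were treated by Lions and Souganidis \cite{LS} and by Kosygina, Rezakhanlou and Varadhan \cite{KRV}, and then by Armstrong and Souganidis \cite{ArS} and Armstrong and Tran \cite{AT}. Less is known in time-dependent media, where uniform Lipschitz estimates are not available. There Schwab \cite{Sc} handled first order equations, and Kosygina and Varadhan \cite{KV} the Laplacian. Jing, Souganidis and Tran \cite{JST} allowed degenerate random diffusions when $H$ grows like $|p|^\beta$ with $\beta>2$.

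Periodic non-local equations, including those of the critical order $\alpha=1$, are studied in \cite{BCT,CGT,CRT}. The work closest to ours is that of Jing and Zhang \cite{JZ}, who extended the method of \cite{KRV} to \eqref{HJB0} with $1<\alpha<2$ in a static medium. Their Assumption (A) asks that $H$ be comparable to a power $|p|^\beta$ and uniformly continuous in $x$. They also need one of two further conditions: (B), an inequality between translates of $H$ in $x$ and dilates of $H$ in $p$; or (C), that $\beta>n$. They propose time-dependent media as a further problem. We show that neither (B), nor (C), nor power growth is needed, that the medium may depend on time, and that every $\alpha\in(0,2]$ can be treated.

\subsection*{Notations and assumptions}
Let $n\ge1$. The probability space $(\Omega,\mathscr F,\bP)$ carries a jointly measurable group $\{\tau_{(t,x)}\}_{(t,x)\in\R^{1+n}}$ of measure preserving maps. We assume it is ergodic: a random variable that is almost surely invariant under each shift is almost surely constant. The environment is \emph{static} if $\tau_{(t,0)}=\mathrm{id}$ for all $t$. The symbols $\bP,\bE$ refer to the environment, and $\Pp,\E$ to the driving noise. All coefficients are measurable.

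\begin{itemize}
\item[{\bf(H)}] $H(p,\omega)$ is convex in $p$, the map $x\mapsto H(p,\tau_{(0,x)}\omega)$ is continuous, and
\[
\sup_\omega H(p,\omega)<\infty\ \text{ for each }p,\qquad \lim_{|p|\to\infty}\inf_\omega\frac{H(p,\omega)}{|p|}=\infty.
\]
\item[{\bf(Z)}] $\scrL$ is the generator of a L\'evy process $Z$ in $\R^n$. Either $Z$ is symmetric or the environment is static.
\item[{\bf(I)}] $u_0$ is uniformly continuous, and it is bounded if $\E|Z_1|=\infty$.
\end{itemize}
No moment or non-degeneracy condition is imposed on $Z$. We also allow a random operator
\[
\scrA^\omega\phi(t,x)=\tfrac12\mathrm{tr}\big(\Sigma\Sigma^{\mathsf T}\nabla^2\phi(x)\big)+\int_{\R^d}\big[\phi(x+j)-\phi(x)-j\cdot\nabla\phi(x)\big]\pi(\mathrm dz).
\]
Here $\Sigma=\Sigma(\tau_{(t,x)}\omega)\in\R^{n\times d}$, $j=j(z,\tau_{(t,x)}\omega)\in\R^n$, and $\pi$ is a $\sigma$-finite measure. The choice $\scrA=0$ is permitted.
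\begin{itemize}
\item[{\bf(N)}] There are a constant $C_0$ and a function $\gamma\geq0$ with $\int(\gamma^2\wedge\gamma)\dd\pi<\infty$ such that
\begin{align*}
|\Sigma(\omega)|&\le C_0, & |\Sigma(\tau_{(0,x)}\omega)-\Sigma(\omega)|&\le C_0|x|,\\
|j(z,\omega)|&\le\gamma(z), & |j(z,\tau_{(0,x)}\omega)-j(z,\omega)|&\le\gamma(z)|x|.
\end{align*}
\end{itemize}
For example, (N) covers a random kernel $K(\hat y,\tau_{(t,x)}\omega)|y|^{-n-\alpha}$ with $1<\alpha<2$, provided $K^{1/\alpha}$ is uniformly bounded and uniformly Lipschitz in $x$. Take $\pi(\mathrm dz)=|z|^{-n-\alpha}\dd z$ and $j=K(\hat z,\omega)^{1/\alpha}z$. Such a kernel may vanish and need not be even.

For an operator $\mathscr B$, let $\mathscr B_\eps\phi(t,x)$ be the value of $\mathscr B[\eps^{-1}\phi(\eps\,\cdot)]$ at $(t/\eps,x/\eps)$. In the stable case $\scrL_\eps=\eps^{\alpha-1}\scrL$. We study
\begin{equation}\label{HJB}
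\partial_tu_\eps=\scrL_\eps u_\eps+\scrA^\omega_\eps u_\eps+H\big(\nabla u_\eps,\tau_{(t/\eps,x/\eps)}\omega\big),\qquad u_\eps(0,\cdot)=u_0,
\end{equation}
and compare it with the deterministic equation
\begin{equation}\label{hHJB}
\partial_t\ol u_\eps=\scrL_\eps\ol u_\eps+\ol H(\nabla\ol u_\eps),\qquad \ol u_\eps(0,\cdot)=u_0 .
\end{equation}
As in \cite{KRV,JZ}, we work with the solutions given by the control formulas, here \eqref{vf} and \eqref{vfbar}. Remark \ref{rem:visc} relates them to viscosity solutions.

\subsection{Main results}

\begin{thm}\label{thm:main}
Assume {\upshape(H)}, {\upshape(Z)} and {\upshape(N)}. There are a deterministic convex superlinear function $\ol H:\R^n\to\R$, defined in \eqref{EffH}, and an event $\Omega_0$ of full probability with the following property. For every $\omega\in\Omega_0$, every $u_0$ satisfying {\upshape(I)}, and all $R,T>0$,
\[
\lim_{\eps\to0}\ \sup_{0\le t\le T}\ \sup_{|x|\le R}\big|u_\eps(t,x,\omega)-\ol u_\eps(t,x)\big|=0 .
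\]
\end{thm}

For stable processes this gives three regimes.

\begin{cor}\label{cor:stable}
In Theorem \ref{thm:main}, let $Z$ be symmetric $\alpha$-stable with $0<\alpha\le2$. For $\omega\in\Omega_0$ the following limits hold locally uniformly in $[0,\infty)\times\R^n$.
\begin{itemize}
\item[(i)] If $\alpha>1$, then $u_\eps\to\ol u$, where $\partial_t\ol u=\ol H(\nabla\ol u)$ and $\ol u(0,\cdot)=u_0$. The same is true for any integrable $Z$ with mean zero, including $Z=0$.
\item[(ii)] If $\alpha=1$, then $u_\eps\to\ol u$, where $\partial_t\ol u=\scrL\ol u+\ol H(\nabla\ol u)$ and $\ol u(0,\cdot)=u_0$.
\item[(iii)] If $\alpha<1$ and $Z_1$ has a density, then $u_\eps(t,x,\omega)-\E u_0(x+\eps^{1-1/\alpha}Z_t)\to t\ol H(0)$.
\end{itemize}
\end{cor}

In the setting of \cite{JZ}, our $\ol H$ agrees with theirs. To state this, take a static environment and write $\tau_x=\tau_{(0,x)}$. Let $\mathscr U$ be the set of $\phi:\Omega\to\R$ such that $x\mapsto\phi(\tau_x\omega)$ is bounded in $C^2_{\rm b}$ uniformly in $\omega$. Let $\mathfrak D\phi(\omega)$ and $\mathfrak L\phi(\omega)$ be the results of applying $\nabla$ and $\scrL$ to this function at $x=0$. Let $\mathscr E$ consist of the pairs $(b,\rho)$, with $b\in L^\infty(\Omega;\R^n)$ and $\rho\in\mathscr U$ a positive probability density, such that $\bE[(b\cdot\mathfrak D\phi+\mathfrak L\phi)\rho]=0$ for all $\phi\in\mathscr U$. Finally, let $L(\cdot,\omega)$ be the Legendre transform of $H(\cdot,\omega)$.

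\begin{thm}\label{thm:formula}
Assume {\upshape(H)} and {\upshape(Z)}, with a static environment and $\scrA=0$. Suppose that $H(p,\tau_x\omega)\to H(p,\omega)$ as $x\to0$, uniformly in $\omega$ and locally uniformly in $p$. Then
\begin{equation}\label{KRVformula}
\ol H(p)=\sup_{(b,\rho)\in\mathscr E}\bE\big[\big(p\cdot b(\omega)-L(b(\omega),\omega)\big)\rho(\omega)\big].
\end{equation}
\end{thm}

Thus Theorem 1.1 of \cite{JZ} holds under their Assumption (A) alone. To our knowledge Theorem \ref{thm:main} is new for local equations as well: with $Z=0$ and $j=0$, it removes the superquadratic growth required in \cite{JST}.

Neither convexity nor superlinearity can be dropped. For convexity, see \cite{Zi}, and \cite{Jin} for the viscous quasiconvex case. For superlinearity, Bakhtin and Li \cite[Theorem 1.2]{BL} construct a smooth stationary ergodic field $a(t,x)\in[1,2]$ on $\R^{1+1}$ with the following property: almost surely, every solution of $\dot x=a(t,x)$ has $\liminf x(t)/t=1$ and $\limsup x(t)/t=2$. Take the convex coercive Hamiltonian $H=a|p|$, no noise, and $u_0(x)=-x$. Then $u_\eps$ is constant along the rescaled trajectories, so a locally uniform limit would vanish at both $(1,1)$ and $(1,2)$. An effective equation would instead give $-x+t\ol H(-1)$.

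Some cases remain outside our results. We do not treat \emph{random} stable kernels of order $\alpha\le1$, or non-symmetric $Z$ without a first moment in time-dependent media. We also obtain no rate of convergence.

The proof constructs no correctors. We define $\ol H(p)$ as the largest possible upper growth rate of the value with affine data. A coupling, in which one controlled path catches another and then follows it, shows that no starting point does better than $\ol H(p)$. This gives the upper bound. It also forces nearly optimal paths to be nearly straight, relative to $Z$, whenever $\ol H$ is differentiable at $p$. A second use of the coupling turns such paths into a bound for a penalized cost. That cost is subadditive, and it gives the lower bound.

Several ingredients have precedents. Forcing two diffusions with the same noise to meet by adding a drift is a known device, see \cite{ATW}, and a translation coupling appears in \cite[Section 4]{JZ}. Reduction to exposed points of a convex function is used in \cite{ArS,AT,JST}. Proposition \ref{prop:unif} is a variant of the Egorov argument usually attributed to Varadhan. Subadditive ergodic theorems for Markov operators are due to Akcoglu and Sucheston \cite{AkS}; we prove the case we need by adapting Steele's argument \cite{St}. Formula \eqref{KRVformula} originates in \cite{KRV}.

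\subsection*{Organization of the paper}
Section \ref{sec:prelim} contains the control problem, the coupling and an ergodic lemma. We define $\ol H$ in Section \ref{sec:eff} and prove the upper bound in Section \ref{sec:upper}. The subadditive cost is studied in Section \ref{sec:sub}. Section \ref{sec:lower} gives the lower bound and concludes the proof of Theorem \ref{thm:main}. Corollary \ref{cor:stable} and Theorem \ref{thm:formula} are proved in Section \ref{sec:last}.

\section{Preliminaries on the controlled jump-diffusion}\label{sec:prelim}

\subsection{The stochastic control problem}
By (H), the function $L(v,\tau_{(0,x)}\omega)$ is finite and continuous in $(v,x)$. After subtracting a constant from $H$, we may and do assume that
\[
L(v,\omega)\ge|v|.
\]
Assumption (H) also gives
\[
\Theta(R):=\sup_{\omega,\,|v|\le R}L(v,\omega)<\infty,\qquad \varrho(R):=\sup_{\omega,\,|v|\ge R}\frac{|v|}{L(v,\omega)}\to0\quad\text{as }R\to\infty .
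\]
In particular, for every $\lambda$ there is $C$ with
\begin{equation}\label{super}
\lambda|v|\le\tfrac12L(v,\omega)+C .
\end{equation}
Constants denoted by $C$ may depend on the data and on parameters that have been fixed, such as $\lambda$. They never depend on $\omega$, on the time horizon, or on the small parameters $\eta,\delta$.

Control time runs opposite to the time of the equation, so we put $\theta_{s,x}=\tau_{(-s,x)}$. Take the canonical space of three independent noises: the process $Z$, a Brownian motion $W$ in $\R^d$, and a Poisson measure $\mathcal N$ with intensity $\mathrm ds\,\pi(\mathrm dz)$. Let $(\cF_s)$ be their augmented filtration. A \emph{control} is a bounded progressively measurable process $c$ in $\R^n$; the bound may depend on the control. The path started from $y$ in the environment $\omega$ solves
\begin{equation}\label{SDE}
X_s=y+Y_s+M_s+Z_s,\qquad Y_s=\int_0^sc_r\dd r,
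\end{equation}
where, with $\widetilde{\mathcal N}$ the compensated measure,
\[
M_s=\int_0^s\Sigma(\theta_{r,X_r}\omega)\dd W_r+\int_0^s\!\!\int j(z,\theta_{r,X_{r-}}\omega)\,\widetilde{\mathcal N}(\mathrm dr,\mathrm dz).
\]
By (N) there is a pathwise unique solution; see \cite[Chapter 6]{Ap}. Its cost is
\[
\xi_s=\int_0^sL(c_r,\theta_{r,X_r}\omega)\dd r\ \ge\ \int_0^s|c_r|\dd r .
\]
Splitting the jumps according to the size of $\gamma$, we see that $M$ is a martingale with
\[
\E\sup_{s\le T}|M_s|\le\kappa(T):=\inf_{R>0}\Big\{2\sqrt T\Big(C_0^2+\int_{\gamma\le R}\gamma^2\dd\pi\Big)^{1/2}+2T\int_{\gamma>R}\gamma\dd\pi\Big\}.
\]
The function $\kappa$ is nondecreasing, $\kappa(T)\le C(1+T)$, and $\kappa(T)=o(T)$ as $T\to\infty$.

With $g_\eps=\eps^{-1}u_0(\eps\,\cdot)$, the solution of \eqref{HJB} is
\begin{equation}\label{vf}
u_\eps(t,x,\omega)=\eps\,U_{t/\eps}\big(g_\eps;x/\eps,\theta_{-t/\eps,0}\omega\big),\qquad U_T(g;y,\omega):=\sup_c\E\big[g(X_T)-\xi_T\big].
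\end{equation}
Let $\ol L$ be the Legendre transform of $\ol H$. The solution of \eqref{hHJB} is $\ol u_\eps(t,x)=\eps\ol U_{t/\eps}(g_\eps;x/\eps)$, where
\begin{equation}\label{vfbar}
\ol U_T(g;y):=\sup_a\E\Big[g\Big(y+\int_0^Ta_s\dd s+Z_T\Big)-\int_0^T\ol L(a_s)\dd s\Big].
\end{equation}
Here $a$ ranges over all controls. Conditioning on $W$ and $\mathcal N$ shows that controls adapted to $Z$ alone give the same value.

Let $\Lip_\lambda$ be the set of $\lambda$-Lipschitz functions satisfying (I). Let $g\in\Lip_\lambda$. Using \eqref{super}, and comparing with the control $c=0$, we get
\begin{equation}\label{apriori}
\big|U_T(g;y,\omega)-\E g(y+Z_T)\big|\le CT+\lambda\kappa(T).
\end{equation}
The same comparison shows that, for $T\ge1$, every control within $1$ of the supremum in \eqref{vf} has $\E\xi_T\le CT$.

We use two standard facts about this problem. First, the expectations of $\xi_T$ and of Lipschitz functions of the endpoint are measurable in $(y,\omega)$. They are continuous in $y$ and under $L^1$ convergence of uniformly bounded controls. Extrema over controls can therefore be taken over one fixed countable family.

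Second, dynamic programming holds at a deterministic time $s$. Given $\cF_s$, the remainder of a control is a control for the increments of the noise after $s$. For any $\cF_s$-measurable $z$, we may regard it as started from $X_s-z$ in the environment $\theta_{s,z}\omega$. Conversely, a control can be continued after $s$ by a measurably chosen, nearly optimal member of the countable family. Using only finitely many members keeps it bounded, at an arbitrarily small extra cost.

\begin{rem}\label{rem:visc}
This remark is not used in the proofs. Suppose that the coefficients are uniformly continuous in $(t,x)$, locally uniformly in $p$, and that $u_0$ is bounded. Restricting to $|c|\le R$ gives a standard control problem. Its value is the unique bounded viscosity solution for the Hamiltonian $H_R=\sup_{|v|\le R}(p\cdot v-L)$; see \cite{Ph,BI}. As $R\uparrow\infty$, these values increase to $u_\eps$ and $H_R$ increases to $H$ locally uniformly. So $u_\eps$ is the smallest, possibly discontinuous, viscosity solution of \eqref{HJB}. It is the unique one whenever comparison holds.

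In \cite{JZ} the controls are Lipschitz feedbacks, and the value is identified with the unique viscosity solution. Our conclusion for their value function does not depend on this identification. Feedbacks generate controls in our sense, so our upper bound applies. By Theorem \ref{thm:formula}, the matching lower bound is \cite[Theorem 4.6]{JZ}, which uses neither (B) nor (C).
\end{rem}

\subsection{A pursuit coupling}
Put $C_1=C_0^2+\int\min(\gamma^2,4\gamma)\dd\pi$.

\begin{lem}\label{lem:pursuit}
Let $X$ be controlled by $c$ and started from $y$. Let $y'\in\R^n$ and $R>0$. There are a stopping time $\sigma\in[0,\infty]$ and a control $c'$, with path $X'$ started from $y'$ in the same environment, such that $|c'|\le R$ on $[0,\sigma)$, while $c'=c$ and $X'=X$ on $[\sigma,\infty)$. Moreover, for every $T$,
\begin{equation}\label{pursuit}
\E|X_T-X'_T|+(R-C_1)\E[\sigma\wedge T]\le|y-y'|+\E\int_0^{\sigma\wedge T}|c_s|\dd s .
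\end{equation}
\end{lem}

\begin{proof}
Drive both paths by the same noise and write $D=X-X'$. The process $Z$ cancels in $D$. Use the feedback $c'=RD/|D|$. It is Lipschitz away from $D=0$, so it defines $X'$ up to each of the times $\sigma_k=\inf\{s:|D_s|\le1/k\}$. Let $\sigma=\lim_k\sigma_k$, set $c'=c$ from time $\sigma$ on, and let $X'$ be the global solution with this bounded control. The process $D$ is quasi-left-continuous, so $D_\sigma=\lim_kD_{\sigma_k}=0$ on $\{\sigma<\infty\}$. By pathwise uniqueness $D=0$ afterwards.

Apply It\^o's formula on $[0,\sigma\wedge T]$ to $\phi(D)=(\delta^2+|D|^2)^{1/2}$. The drift contributes at most $|c|-R|D|/\phi(D)$. The two diffusion matrices differ by at most $C_0\min(|D|,2)$. Since $\nabla^2\phi\le I/\phi$ and $\min(|D|,2)^2\le2|D|$, the second order term is at most $C_0^2$. A jump $\Delta$ of $D$ satisfies $|\Delta|\le\gamma\min(|D|,2)$, and hence
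\[
\phi(D+\Delta)-\phi(D)-\nabla\phi(D)\cdot\Delta\le\min\Big(\frac{|\Delta|^2}{2\phi(D)},\,2|\Delta|\Big)\le\min(\gamma^2,4\gamma).
\]
The stochastic integrals have mean zero because $|\nabla\phi|\le1$. Take expectations and let $\delta\to0$, using that $D\neq0$ before $\sigma$.
\end{proof}

\subsection{An ergodic lemma}
When $Z$ has heavy tails, the path does not stay in a box of size $O(T)$ up to time $T$. We therefore average over boxes that move with $Z$. For bounded $f\ge0$ and $A\ge1$, set
\[
\cM_{T,A}f(\omega)=\sup_{|s_0|\le AT}\ \frac1{T^{n+1}}\,\E\int_0^{AT}\!\!\int_{|y|\le AT}f(\theta_{s_0+s,\,y+Z_s}\omega)\dd y\dd s .
\]
The next lemma is the only place where the alternative in (Z) is used.

\begin{lem}\label{lem:erg}
Almost surely, $\limsup_{T\to\infty}\cM_{T,A}f\le C_A\|f\|_{L^2(\bP)}$.
\end{lem}

\begin{proof}
Let $g(\omega)=\fint_{B_1}f(\theta_{0,z}\omega)\dd z$. We may replace $f$ by $g$ if we enlarge the radius $AT$ by $1$. The operators $Q_sg(\omega)=\E g(\theta_{0,Z_s}\omega)$ form a Markov semigroup that preserves $\bP$ and commutes with the shifts. Since $g$ is Lipschitz along spatial shifts, $Q_sg(\omega)$ is continuous in $s$.

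If $Z$ is symmetric, put $g^*=\sup_sQ_sg$. For a self-adjoint Markov operator $Q$ one has $\|\sup_kQ^{2k}g\|_2\le2\|g\|_2$; see Rota \cite{Ro} and Stein \cite{Stein}. Taking $Q=Q_{2^{-i}}$ and letting $i\to\infty$ gives $\|g^*\|_2\le2\|f\|_2$.

If the environment is static, put $g^*=\sup_{r>0}r^{-1}\int_0^rQ_sg\dd s$. Then $\|g^*\|_2\le C\|f\|_2$ by the Dunford--Schwartz maximal inequality \cite{Kr}.

In both cases, for $T\ge1$,
\[
\cM_{T,A}f(\omega)\le\frac1{T^{n+1}}\int_{|s|\le2AT}\int_{|y|\le2AT}g^*(\theta_{s,y}\omega)\dd y\dd s .
\]
By Wiener's ergodic theorem \cite{Kr}, the right side converges almost surely to a constant multiple of $\bE g^*$, with the constant depending only on $A$ and $n$.
\end{proof}

\section{The definition of the effective Hamiltonian}\label{sec:eff}

For paths started from $0$, let
\[
h_T(p,\omega)=\sup_c\E\big[p\cdot Y_T-\xi_T\big].
\]
We call $p\cdot c_s-L(c_s,\theta_{s,X_s}\omega)$ the \emph{rate of gain}. It is at most $\sup_\omega H(p,\omega)$. Testing with constant controls, we get
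\[
\sup_v\big(p\cdot v-\Theta(|v|)\big)\le\frac{h_T(p,\omega)}T\le\sup_\omega H(p,\omega).
\]
The functions $h_T(\cdot,\omega)/T$ are convex, hence locally Lipschitz uniformly in $T$ and $\omega$. Also $h_T$ is Lipschitz in $T$. Define
\begin{equation}\label{EffH}
\ol H(p):=\esssup_\omega\ \limsup_{T\to\infty}\frac{h_T(p,\omega)}T .
\end{equation}
This function is finite, convex and superlinear. Its Legendre transform $\ol L$ is superlinear and satisfies $|v|\le\ol L(v)\le\Theta(|v|)$. We will see in \eqref{celllimit} that $h_T/T\to\ol H$ almost surely.

For an integer $\lambda\geq1$, put
\[
e_T(\omega)=\max_{|p|\le\lambda}\Big(\frac{h_T(p,\omega)}T-\ol H(p)\Big)_+,\qquad f_N=\sup_{T\ge N}e_T .
\]
These functions are uniformly bounded. By \eqref{EffH} and equicontinuity in $p$, we have $f_N\downarrow0$ almost surely. The next lemma replaces a regularity estimate: it bounds $e_T$ at one point by an average over later points.

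\begin{lem}\label{lem:avg}
For $\eta\in(0,\frac14)$ there is $C_\eta$ such that, for all $\omega$, $N\geq1$ and $T\ge\max(2N,1/\eta)$,
\[
e_T(\omega)\le C\eta+\frac{C_\eta}{T^{n+1}}\,\E\int_0^T\!\!\int_{|z|\le2T/\eta}f_N(\theta_{s,\,z+Z_s}\omega)\dd z\dd s .
\]
\end{lem}

\begin{proof}
Fix $|p|\le\lambda$, and take a control $c$ within $1$ of the supremum defining $h_T(p,\omega)$. By \eqref{super}, $\E\int_0^T|c|\le\E\xi_T\le CT$. Set $R=C_1+\eta^{-2}$, and choose $\delta\in(0,\eta)$ with $(\lambda R+\Theta(R))\delta\le\eta$.

Let $s\le\eta T$ and $|z|\le\delta T$. At time $s$, start a pursuer from $X_s+z$ as in Lemma \ref{lem:pursuit}, and let $\sigma$ be the duration of the pursuit. If $\sigma>\delta T$, the pursuer gives up and uses the control $0$ after time $s+\delta T$. By \eqref{pursuit},
\[
\Pp(\sigma>\delta T)\le\eta^2\Big(1+\frac1{\delta T}\,\E\int_s^{s+\delta T}|c_r|\dd r\Big)=:P(s),\qquad \fint_0^{\eta T}P(s)\dd s\le C\eta .
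\]

The rate of gain of $X$ is at most $C$. That of the pursuer is at least $-\lambda R-\Theta(R)$ during the pursuit, and at least $-\Theta(0)$ after giving up. After a capture the two rates agree. Given $\cF_s$, the pursuer uses a control started from $0$ in the environment $\theta_{s,X_s+z}\omega$. Therefore
\begin{align*}
h_T(p,\omega)&\le C\eta T+CTP(s)+\E h_{T-s}(p,\theta_{s,X_s+z}\omega)\\
&\le T\ol H(p)+C\eta T+CTP(s)+T\,\E f_N(\theta_{s,X_s+z}\omega).
\end{align*}

We have $\E|X_s-Z_s|\le CT$, so the event $\{|X_s-Z_s|>T/\eta\}$ has probability at most $C\eta$. Off this event, $X_s+B_{\delta T}\subset Z_s+B_{2T/\eta}$. Averaging over $z\in B_{\delta T}$ and $s\in[0,\eta T]$ gives the claim.
\end{proof}

\begin{prop}\label{prop:unif}
There is an event $\Omega_1$ of full probability on which, for all $\lambda$ and $A$,
\[
\lim_{T\to\infty}\ \sup_{|s_0|\le AT}\ \sup_{0\le s\le AT}\ \E\sup_{|y|\le AT}e_T(\theta_{s_0+s,\,y+Z_s}\omega)=0 .
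\]
\end{prop}

\begin{proof}
Apply Lemma \ref{lem:avg} in the environment $\theta_{s_0+s,y+Z_s}\omega$, with an independent copy of $Z$ on its right side. The supremum over $y$ only enlarges the ball of integration. Since $Z$ has stationary independent increments, the quantity in the statement is at most
\[
C\eta+C_\eta\,\cM_{T,A+2/\eta}f_N(\omega).
\]
Let $T\to\infty$ using Lemma \ref{lem:erg}, then $N\to\infty$, and then $\eta\to0$. Countably many values of the parameters suffice.
\end{proof}

\section{Proof of the upper bound}\label{sec:upper}

Let $T\ge1$. We call $(s_0,y,c)$ \emph{$(A,T)$-admissible} if $|s_0|,|y|\le AT$ and the control $c$, started from $y$ in the environment $\theta_{s_0,0}\omega$, satisfies $\E\xi_T\le AT$.

Given an integer $N$, put $S=T/N$ and $t_k=kS$. For $0\le k<N$, define the conditional mean velocity and cost
\[
a_k=S^{-1}\E[Y_{t_{k+1}}-Y_{t_k}\mid\cF_{t_k}],\qquad \Xi_k=S^{-1}\E[\xi_{t_{k+1}}-\xi_{t_k}\mid\cF_{t_k}].
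\]
Let $a$ be the control equal to $a_k$ on $[t_k,t_{k+1})$. By convex duality,
\begin{equation}\label{infconv}
\ol L_\lambda(v):=\max_{|p|\le\lambda}\big(p\cdot v-\ol H(p)\big)=\min_{v'}\big(\ol L(v')+\lambda|v-v'|\big).
\end{equation}

\begin{lem}\label{lem:blocks}
{\upshape(a)} There are numbers $\mu_A(N)$, tending to $0$ as $N\to\infty$, such that every $(A,T)$-admissible triple satisfies
\[
\E\sup_{s\le T}\Big|Y_s-\int_0^sa\Big|\le\mu_A(N)\,T .
\]
{\upshape(b)} Fix $\omega\in\Omega_1$ and $A,N,\lambda$. As $T\to\infty$, uniformly over $(A,T)$-admissible triples,
\[
\max_k\E\big(\ol L_\lambda(a_k)-\Xi_k\big)_+\to0 .
\]
\end{lem}

\begin{proof}
(a) Split $c=c\one_{|c|\le R}+c\one_{|c|>R}$, and split $a$ accordingly. At the times $t_k$, the contribution of the first part is a martingale whose increments have second moment at most $R^2S^2$. By Doob's inequality, its maximum has mean at most $2RT/\sqrt N$. Between these times it changes by at most $2RS$. The second part contributes at most $2\E\int_0^T|c|\one_{|c|>R}\le2\varrho(R)AT$. So we may take $\mu_A(N)=\inf_R\{4RN^{-1/2}+2A\varrho(R)\}$.

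(b) Conditioning on $\cF_{t_k}$ gives $p\cdot a_k-\Xi_k\le S^{-1}h_S(p,\theta_{s_0+t_k,X_{t_k}}\omega)$ for all $p$. Hence
\[
\big(\ol L_\lambda(a_k)-\Xi_k\big)_+\le e_S(\theta_{s_0+t_k,X_{t_k}}\omega).
\]
Moreover $\E|X_{t_k}-Z_{t_k}|\le2AT+\kappa(T)$. For any $A'\ge AN$, the expectation of the right side is thus at most
\[
\frac{CAN}{A'}+\E\sup_{|z|\le A'S}e_S(\theta_{s_0+t_k,\,z+Z_{t_k}}\omega).
\]
Let $T\to\infty$ using Proposition \ref{prop:unif}, and then let $A'\to\infty$.
\end{proof}

\begin{prop}\label{prop:upper}
For $\omega\in\Omega_1$ and all $A,\lambda$, uniformly in $|s_0|,|y|\le AT$ and $g\in\Lip_\lambda$,
\[
U_T(g;y,\theta_{s_0,0}\omega)\le\ol U_T(g;y)+o(T)\qquad\text{as }T\to\infty .
\]
\end{prop}

\begin{proof}
Take a control within $1$ of the supremum. After enlarging $A$, the triple is $(A,T)$-admissible. By Lemma \ref{lem:blocks} and the bound on $M$,
\[
\E[g(X_T)-\xi_T]\le\E\Big[g\Big(y+\int_0^Ta+Z_T\Big)-\int_0^T\ol L_\lambda(a)\Big]+\lambda\mu_A(N)T+o(T).
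\]
Let $a'_s$ be a measurably chosen minimizer in \eqref{infconv} for $v=a_s$. Then $|a'|\le\ol L(a')\le\ol L(a)$, so $a'$ is a control. Since $g$ is $\lambda$-Lipschitz, the expectation on the right is at most
\[
\E\Big[g\Big(y+\int_0^Ta'+Z_T\Big)-\int_0^T\ol L(a')\Big]\le\ol U_T(g;y).
\]
As $N$ is arbitrary, the claim follows.
\end{proof}

\section{Straight paths and a subadditive cost}\label{sec:sub}

\subsection{Nearly optimal paths are nearly straight}

\begin{lem}\label{lem:straight}
Let $\ol H$ be differentiable at $p$, put $q=\nabla\ol H(p)$, and let $\delta>0$. There is $\eta\in(0,\delta]$ such that the following holds for every $\omega\in\Omega_1$ and all $T$ large enough, depending on $\omega$. If a control started from $0$ satisfies
\begin{equation}\label{nearopt}
\E[p\cdot Y_T-\xi_T]\ge T(\ol H(p)-\eta),
\end{equation}
then, for every stopping time $\sigma\le T$,
\begin{equation}\label{straight}
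\E\sup_{s\le T}|Y_s-sq|\le\delta T,\qquad \E\xi_\sigma\le\ol L(q)\,\E\sigma+\delta T .
\end{equation}
\end{lem}

\begin{proof}
Fix an integer $\lambda\ge|p|+1$ and a small $\delta'\in(0,1)$. By differentiability there is $r\in(0,1]$ with $\ol H(p+re)\le\ol H(p)+r(q\cdot e+\delta')$ for all unit vectors $e$. Testing \eqref{infconv} with $p$ and with $p+re$ gives
\begin{equation}\label{exposed}
\ol L_\lambda(v)-p\cdot v+\ol H(p)\ge r\big(|v-q|-\delta'\big)_+\qquad\text{for all }v .
\end{equation}

Take $\eta=r\delta'$. By \eqref{super} and \eqref{nearopt}, the triple $(0,0,c)$ is $(A,T)$-admissible for some $A=A(\lambda)$. Fix $N$ and put
\[
d_k=\max\big(\Xi_k,\ol L_\lambda(a_k)\big)-p\cdot a_k+\ol H(p).
\]
By \eqref{nearopt} and Lemma \ref{lem:blocks}(b), we have $N^{-1}\sum_k\E d_k\le2r\delta'$ for large $T$. By \eqref{exposed}, $d_k\ge0$ and $N^{-1}\sum_k\E|a_k-q|\le3\delta'$. Lemma \ref{lem:blocks}(a) now gives
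\[
\E\sup_{s\le T}|Y_s-sq|\le\big(3\delta'+\mu_A(N)\big)T .
\]

Since $\ol L(q)=p\cdot q-\ol H(p)$, we also have $\Xi_k\le\ol L(q)+d_k+\lambda|a_k-q|$. The event $\{\sigma>t_k\}$ belongs to $\cF_{t_k}$, and $L\ge0$. Therefore
\[
\E\xi_\sigma\le S\sum_k\E\big[\Xi_k\one_{\sigma>t_k}\big]\le\ol L(q)\Big(\E\sigma+\frac TN\Big)+(2+3\lambda)\delta'T .
\]
It remains to choose $\delta'$ small and $N$ large.
\end{proof}

\subsection{The penalized cost}
For $\Lambda\ge1$, $T>0$ and $z\in\R^n$, define
\begin{equation}\label{mdef}
m(T,z,\omega)=\sup_{y\in\R^n}\Big\{\inf_c\E\big[\xi_T+\Lambda|X_T-Z_T-z|\big]-\Lambda|y|\Big\},
\end{equation}
where $X$ starts from $y$. The supremum over $y$ is what makes $m$ subadditive. Subtracting $Z_T$ means that the next block starts from a shift independent of $\omega$. By the measurable projection theorem $m$ is universally measurable, and we integrate it against completed measures.

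Taking $y=0$ for the lower bound and $c\equiv q$ for the upper bound, we get
\begin{equation}\label{mbound}
0\le m(T,Tq,\omega)\le T\Theta(|q|)+\Lambda\kappa(T).
\end{equation}
Starting from $y$ in $\theta_{0,x}\omega$ is the same as starting from $y+x$ in $\omega$. Hence
\begin{equation}\label{mlip}
|m(T,z,\theta_{0,x}\omega)-m(T,z',\omega)|\le2\Lambda|x|+\Lambda|z-z'| .
\end{equation}

\begin{lem}\label{lem:concat}
Let $0\le t_0<\dots<t_k$. Let $\zeta_0,\dots,\zeta_k$ be bounded random vectors, with $\zeta_0$ measurable for $\cF_{t_0}$ and $\zeta_{i+1}$ measurable for $\cF_{t_i}$. For every $\delta>0$, any control on $[0,t_0]$ can be continued so that
\begin{multline*}
\E\big[\xi_{t_k}-\xi_{t_0}+\Lambda|X_{t_k}-Z_{t_k}-\zeta_k|\big]\le\Lambda\E|X_{t_0}-Z_{t_0}-\zeta_0|\\
+\sum_{i<k}\E\,m\big(t_{i+1}-t_i,\ \zeta_{i+1}-\zeta_i,\ \theta_{t_i,\zeta_i+Z_{t_i}}\omega\big)+\delta .
\end{multline*}
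In particular,
\begin{equation}\label{subadd}
m(T+S,z+z',\omega)\le m(T,z,\omega)+\E\,m(S,z',\theta_{T,z+Z_T}\omega).
\end{equation}
\end{lem}

\begin{proof}
At time $t_i$, regard the path as starting from $y=X_{t_i}-Z_{t_i}-\zeta_i$ in the environment $\theta_{t_i,\zeta_i+Z_{t_i}}\omega$. Continue it with a nearly optimal control in \eqref{mdef} for the target $\zeta_{i+1}-\zeta_i$. The terminal penalty is then $\Lambda|X_{t_{i+1}}-Z_{t_{i+1}}-\zeta_{i+1}|$, so the penalties telescope. For \eqref{subadd}, take $k=1$, $t_0=T$, $t_1=T+S$, $\zeta_0=z$ and $\zeta_1=z+z'$.
\end{proof}

\begin{lem}\label{lem:limit}
There is a convex $\Lambda$-Lipschitz function $\ell=\ell_\Lambda$ such that, for each $q$,
\[
\liminf_{T\to\infty}\frac{m(T,Tq,\cdot)}T=\ell(q)\quad\text{almost surely},
\]
and $m(k,kq,\cdot)/k\to\ell(q)$ in $L^2(\bP)$ as $k\to\infty$ along the integers.
\end{lem}

\begin{proof}
Write $m_T=m(T,Tq,\cdot)$ and $P_Tf(\omega)=\E f(\theta_{T,Tq+Z_T}\omega)$. Then $(P_T)$ is a Markov semigroup preserving $\bP$, and
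\[
m_{T+S}\le m_T+P_Tm_S,\qquad 0\le m_T\le C(1+T).
\]
In particular $m_{\lceil T\rceil}\le m_T+C$, so $\ell(\omega):=\liminf m_T(\omega)/T$ can be computed along the integers.

For $s>0$ and $x\in\R^n$, \eqref{mlip} gives
\[
m_{s+T}(\omega)\le C(1+s)+m_T(\theta_{s,x}\omega)+\E\min\big\{2\Lambda|sq+Z_s-x|,\ C(1+T)\big\}.
\]
The last term is $o(T)$, so $\ell\le\ell\circ\theta_{s,x}$. Both sides have the same law, so they are equal almost surely. These shifts generate the group, and by ergodicity $\ell$ is almost surely constant.

Fix $\eta>0$, and let $G_N=\{m_i>i(\ell+\eta)\text{ for all }1\le i\le N\}$. Then $\bP(G_N)\to0$. Choose $C$ with $m_k\le Ck$ for all integers $k\ge1$. We claim that, for all $k\ge1$,
\[
m_k\le k(\ell+\eta)+CN+C\sum_{i=0}^{k-1}P_i\one_{G_N}.
\]
This is clear for $k\le N$, and for $k>N$ we argue by induction. If $\omega\in G_N$, use $m_k\le C+P_1m_{k-1}$. Otherwise choose $i\le N$ with $m_i(\omega)\le i(\ell+\eta)$, and use $m_k\le m_i+P_im_{k-i}$. In both cases the claim follows from the induction hypothesis.

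Integrating the claim, and letting $k\to\infty$, $N\to\infty$ and $\eta\to0$ in turn, we get $\limsup\bE m_k/k\le\ell$. The variables $m_k/k$ are bounded and have lower limit $\ell$, so they converge to $\ell$ in $L^2$.

Finally, $\ell$ is $\Lambda$-Lipschitz in $q$ by \eqref{mlip}. By \eqref{subadd},
\[
\bE m(2k,kq+kq',\cdot)\le\bE m(k,kq,\cdot)+\bE m(k,kq',\cdot).
\]
So $\ell$ is midpoint convex, and hence convex.
\end{proof}

\begin{prop}\label{prop:key}
For every $R_0$ there is $\Lambda_0$ such that $\ell_\Lambda(q)\le\ol L(q)$ whenever $\Lambda\ge\Lambda_0$ and $|q|\le R_0$.
\end{prop}

\begin{proof}
Choose $\lambda$ such that $\partial\ol L(q)$ lies in the open ball $B_\lambda$ for all $|q|\le R_0$. Let $C_2$ be the supremum of $\ol L$ over the bounded set $\partial\ol H(B_\lambda)$. Put $R=C_1+C_2+1$, and let $\Lambda\ge\Lambda_0:=\Theta(R)$.

Suppose first that $q=\nabla\ol H(p)$ at a point of differentiability $p\in B_\lambda$. Let $\delta>0$, and take $\eta$ from Lemma \ref{lem:straight}. By \eqref{EffH} and Lemma \ref{lem:limit}, there is $\omega\in\Omega_1$ with
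\[
\limsup_{T\to\infty}\frac{h_T(p,\omega)}T>\ol H(p)-\eta,\qquad \liminf_{T\to\infty}\frac{m(T,Tq,\omega)}T=\ell(q).
\]
For this $\omega$ there are arbitrarily large $T$ and controls $c$, started from $0$, that satisfy \eqref{straight}.

Given any $y$, let $X'$ start from $y$ and pursue $X$ with speed $R$. Let $\xi'$ be its cost, and let $\sigma$ be the minimum of $T$ and the capture time. Since $\int_0^\sigma|c|\le\xi_\sigma$, the estimates \eqref{pursuit} and \eqref{straight} give
\[
\E|X_T-X'_T|+\E\sigma\le|y|+\delta T .
\]
Also $\xi'_T\le\xi_T+\Theta(R)\sigma\le\xi_T+\Lambda\sigma$. Consequently
\begin{align*}
\E\big[\xi'_T+\Lambda|X'_T-Z_T-Tq|\big]&\le\E\xi_T+\Lambda\E|Y_T+M_T-Tq|+\Lambda\big(\E\sigma+\E|X_T-X'_T|\big)\\
&\le T\ol L(q)+(1+2\Lambda)\delta T+\Lambda\kappa(T)+\Lambda|y| .
\end{align*}
As $y$ is arbitrary, this bounds $m(T,Tq,\omega)$ and yields $\ell(q)\le\ol L(q)+(1+2\Lambda)\delta$. Letting $\delta\to0$,
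\[
\ell(\nabla\ol H(p))\le p\cdot\nabla\ol H(p)-\ol H(p).
\]

Now let $|q|\le R_0$ and choose $p\in\partial\ol L(q)$, so that $q\in\partial\ol H(p)$. The set $\partial\ol H(p)$ is the closed convex hull of the limits of $\nabla\ol H(p_i)$ along points of differentiability $p_i\to p$ \cite[Theorem 25.6]{Rock}. Each such limit $q'$ satisfies $\ell(q')\le p\cdot q'-\ol H(p)$. Since $\ell$ is convex and continuous, we conclude that $\ell(q)\le p\cdot q-\ol H(p)=\ol L(q)$.
\end{proof}

\section{Proof of the lower bound}\label{sec:lower}

We show that any control for the effective problem can be imitated in the random medium.

\begin{prop}\label{prop:track}
There is an event $\Omega_2$ of full probability with the following property. Let $\omega\in\Omega_2$, and let $A,R_0$ and $\Lambda\ge\Lambda_0(R_0)$ be positive integers. Then, as $T\to\infty$,
\begin{equation}\label{track}
\inf_c\E\Big[\xi_T+\Lambda\Big|X_T-Z_T-y-\int_0^Ta\Big|\Big]\le\E\int_0^T\ol L(a)+o(T),
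\end{equation}
uniformly in $|s_0|,|y|\le AT$ and in controls $a$ with $|a|\le R_0$. Here $X$ starts from $y$ in the environment $\theta_{s_0,0}\omega$.
\end{prop}

\begin{proof}
For integers $S\ge1$, put
\[
F_S(\omega)=\max_{|q|\le R_0}\Big(\frac{m(S,Sq,\omega)}S-\ol L(q)\Big)_+ .
\]
By Lemma \ref{lem:limit}, Proposition \ref{prop:key} and the equicontinuity \eqref{mlip}, we have $\|F_S\|_{L^2}\to0$.

Fix $S$ and $\eta\in(0,1)$, and let $T\ge3S$. For $r\in[S,2S)$ and $|z|\le\eta T$, put
\[
t_i=r+iS,\qquad \zeta_i=y+z+\int_0^{t_i-S}a\qquad(0\le i\le k),
\]
where $k$ is the largest index with $t_k\le T$. Because of the delay by $S$, the vector $\zeta_{i+1}$ is $\cF_{t_i}$-measurable. By Jensen's inequality,
\[
m(S,\zeta_{i+1}-\zeta_i,\cdot)\le\int_{t_i-S}^{t_i}\ol L(a)+SF_S .
\]

Use the control $0$ on $[0,t_0]$ and on $[t_k,T]$, and use Lemma \ref{lem:concat} in between. Since $\ol L\ge0$, the left side of \eqref{track} is at most
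\[
\E\int_0^T\ol L(a)+2\Lambda\eta T+CS+S\sum_{i<k}\E F_S(\theta_{s_0+t_i,\,\zeta_i+Z_{t_i}}\omega).
\]
Now average over $r\in[S,2S)$ and $z\in B_{\eta T}$. All the $\zeta_i$ lie in the ball of radius $A'T$, where $A'=A+R_0+1$. The average of the last term is therefore at most
\[
\frac C{(\eta T)^n}\,\E\int_0^T\!\!\int_{|z|\le A'T}F_S(\theta_{s_0+s,\,z+Z_s}\omega)\dd z\dd s\le C\eta^{-n}\,T\,\cM_{T,A'}F_S(\omega).
\]
This bound does not depend on $a$, $y$ or $s_0$. Divide by $T$ and let $T\to\infty$ using Lemma \ref{lem:erg}. Then let $S\to\infty$, and finally $\eta\to0$. Only countably many null sets are involved.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\omega\in\Omega_0:=\Omega_1\cap\Omega_2$. The formulas \eqref{vf} and \eqref{vfbar} are contractions in the uniform norm of the data. We may thus assume that $u_0\in\Lip_\lambda$ for some integer $\lambda$. Then $g_\eps\in\Lip_\lambda$ for every $\eps$.

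Choose $R_0$ such that $\ol L(v)\ge\ol L(0)+\lambda|v|$ for $|v|>R_0$. For $g\in\Lip_\lambda$, replacing $a$ by $a\one_{|a|\le R_0}$ does not decrease the payoff in \eqref{vfbar}. So only controls with $|a|\le R_0$ matter there. For $\Lambda\ge\lambda$ and any such $a$,
\[
\E[g(X_T)-\xi_T]\ge\E g\Big(y+\int_0^Ta+Z_T\Big)-\E\Big[\xi_T+\Lambda\Big|X_T-Z_T-y-\int_0^Ta\Big|\Big].
\]
Proposition \ref{prop:track} gives $U_T\ge\ol U_T-o(T)$. Together with Proposition \ref{prop:upper}, this shows that for every $A$,
\begin{equation}\label{micro}
\lim_{T\to\infty}\ \sup_{|s_0|,|y|\le AT}\ \sup_{g\in\Lip_\lambda}\frac1T\big|U_T(g;y,\theta_{s_0,0}\omega)-\ol U_T(g;y)\big|=0 .
\end{equation}

Fix $\eta>0$. For $t\ge\eta$ and $|x|\le R$, apply \eqref{micro} with horizon $t/\eps$, $s_0=-t/\eps$, $y=x/\eps$ and $A\ge\max(1,R/\eta)$. This gives $u_\eps-\ol u_\eps\to0$, uniformly for such $x$ and bounded $t\geq\eta$. For $t\le\eta$, the bound \eqref{apriori} and its analogue for $\ol U_T$ give
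\[
|u_\eps-\ol u_\eps|\le C\eta+\lambda\eps\kappa(\eta/\eps).
\]
Let $\eps\to0$ and then $\eta\to0$.
\end{proof}

We record one more consequence. Apply Proposition \ref{prop:track} with $s_0=0$, $y=0$, $a\equiv q\in\partial\ol H(p)$ and $\Lambda\ge|p|$. Since $\E M_T=0$, we get $h_T(p,\omega)\ge T(p\cdot q-\ol L(q))-o(T)$. In view of \eqref{EffH},
\begin{equation}\label{celllimit}
\lim_{T\to\infty}\frac{h_T(p,\omega)}T=\ol H(p)\quad\text{almost surely}.
\end{equation}

\section{The stable case and the variational formula}\label{sec:last}

\begin{proof}[Proof of Corollary \ref{cor:stable}]
By Theorem \ref{thm:main}, it suffices to study
\[
\ol u_\eps(t,x)=\sup_a\E\Big[u_0\Big(x+\int_0^ta+\eps Z_{t/\eps}\Big)-\int_0^t\ol L(a)\Big],
\]
where the controls are now adapted to $s\mapsto\eps Z_{s/\eps}$. By uniform approximation, we may assume that $u_0$ is smooth with bounded derivatives.

(i) If $Z$ is integrable with mean zero, then $\eps\E|Z_{t/\eps}|\to0$ locally uniformly in $t$. So the noise can be dropped. By Jensen's inequality, what remains is the Hopf--Lax formula $\sup_q\{u_0(x+tq)-t\ol L(q)\}$.

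(ii) The law of the process $\eps Z_{\cdot/\eps}$ does not depend on $\eps$, so neither does $\ol u_\eps$.

(iii) Here $u_0$ is bounded. Let $w_\eps(t,x)=\E u_0(x+\eps^{1-1/\alpha}Z_t)$, which solves $\partial_tw_\eps=\scrL_\eps w_\eps$. Put $r_\eps(t)=\|\nabla w_\eps(t,\cdot)\|_\infty\le\|\nabla u_0\|_\infty$. Then $r_\eps(t)\to0$ for each $t>0$. To see this, approximate the density of $Z_t$ in $L^1$ by a smooth compactly supported function, integrate by parts, and use $\eps^{1-1/\alpha}\to\infty$.

By It\^o's formula, the payoff of a control $a$ equals
\[
w_\eps(t,x)+\E\int_0^t\Big[a_s\cdot\nabla w_\eps\Big(t-s,\ x+\int_0^sa+\eps Z_{s/\eps}\Big)-\ol L(a_s)\Big]\dd s .
\]
Let $q$ minimize $\ol L$, so that $\ol L(q)=-\ol H(0)$. Taking $a\equiv q$ for the lower bound, we find
\[
t\ol H(0)-|q|\int_0^tr_\eps(s)\dd s\le\ol u_\eps(t,x)-w_\eps(t,x)\le\int_0^t\max_{|p|\le r_\eps(s)}\ol H(p)\dd s .
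\]
Dominated convergence finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:formula}]
Denote the right side of \eqref{KRVformula} by $\widehat H(p)$. The continuity assumption passes to $L$: for each $R$,
\[
r_R(\delta):=\sup\big\{|L(v,\tau_x\omega)-L(v,\omega)|:\ |v|\le R,\ |x|\le\delta,\ \omega\in\Omega\big\}\to0\quad\text{as }\delta\to0.
\]

\emph{The inequality $\widehat H\le\ol H$.} Let $(b,\rho)\in\mathscr E$ and $R=\|b\|_\infty$. Let $\chi$ be a smooth probability density supported in $B_\delta$, and put
\[
w_t(\omega)=\int\chi(z)\,h_t(p,\tau_z\omega)\dd z .
\]
For $t\le T$, the spatial derivatives of $w_t$ of each order are uniformly bounded. Use a constant control $v$, with $|v|\le R$, for a short time $s$. Dynamic programming gives
\[
h_{t+s}(p,\omega)\ge s\big(p\cdot v-L(v,\omega)\big)+\E h_t(p,\tau_{sv+Z_s}\omega)-o(s).
\]
Averaging with $\chi$ and expanding the expectation, we obtain
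\[
w_{t+s}\ge w_t+s\big(p\cdot v-L(v,\omega)-r_R(\delta)+v\cdot\mathfrak Dw_t+\mathfrak Lw_t\big)-o(s),
\]
uniformly in $\omega$, $v$ and $t\le T$.

Take $v=b(\omega)$ and integrate against $\rho\dd\bP$. The terms containing $\mathfrak D$ and $\mathfrak L$ vanish. Summing over a fine partition of $[0,T]$ yields
\[
T^{-1}\bE[\rho w_T]\ge\bE\big[(p\cdot b-L(b,\cdot))\rho\big]-r_R(\delta).
\]
Let $T\to\infty$ using \eqref{celllimit}, and then let $\delta\to0$.

\emph{The inequality $\widehat H\ge\ol H$.} Since $(0,1)\in\mathscr E$, both functions are finite and convex. It is therefore enough to treat a point $p$ where $\ol H$ is differentiable. Put $q=\nabla\ol H(p)$ and fix $\delta\in(0,1)$.

By \eqref{celllimit} and Lemma \ref{lem:straight}, there are $T$ and a set of environments of probability at least $1-\delta$ on which we can choose a control, started from $0$, with
\[
\E[p\cdot Y_T-\xi_T]\ge T(\ol H(p)-\delta),\qquad\E\sup_{s\le T}|Y_s-sq|\le\delta^2T .
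\]
The choice can be made measurably from a finite family. Outside this set take $c\equiv q$.

We modify the control in two ways. First, we switch to $q$ as soon as $|Y_s-sq|=\delta T$; this happens with probability at most $\delta$. Second, with $T'=(1+\delta)T$, we use on $[T,T']$ the constant value $q-(Y_T-Tq)/(\delta T)$, whose norm is at most $|q|+1$. The new control is bounded by some $R$ independent of $\omega$. Since the rate of gain is bounded above, it satisfies
\[
Y_{T'}=T'q,\qquad \bE\E[p\cdot Y_{T'}-\xi_{T'}]\ge T'\big(\ol H(p)-C\delta\big).
\]

Let $\mu$ be the law of $(c_s,\tau_{X_s}\omega)$ under $\bP\otimes\Pp$, with $s$ uniform on $[0,T']$. The final environment $\tau_{T'q+Z_{T'}}\omega$ has law $\bP$. By It\^o's formula,
\begin{equation}\label{holonomic}
\int\big(v\cdot\mathfrak D\phi+\mathfrak L\phi\big)\dd\mu=0\qquad\text{for all }\phi\in\mathscr U .
\end{equation}
This identity is linear in $\mu$ and is preserved when $\omega$ is shifted. It also holds for $\delta_0\otimes\bP$.

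Let $\chi$ be a smooth probability density supported in $B_{\delta'}$, where $\delta'\le1$ and $r_R(2\delta')\le\delta$. Average $\mu$ over the shifts $\tau_z$ with weight $\chi$. The $\Omega$-marginal then has a bounded density with respect to $\bP$, because for $\phi\ge0$,
\[
\bE\E\int\chi(z-Y_s)\,\phi(\tau_{z+Z_s}\omega)\dd z\le\|\chi\|_\infty\,|B_{RT'+1}|\;\bE\phi .
\]
A second averaging puts the density in $\mathscr U$. Mixing in $\delta_0\otimes\bP$ with weight $\delta$ makes it positive. Call the resulting measure $\mu'$ and its density $\rho$. Then $\mu'$ satisfies \eqref{holonomic}, and
\[
\int\big(p\cdot v-L(v,\omega)\big)\dd\mu'\ge\ol H(p)-C\delta .
\]
Let $b(\omega)$ be the conditional mean of $v$ given $\omega$ under $\mu'$. Then $(b,\rho)\in\mathscr E$, and Jensen's inequality gives $\widehat H(p)\ge\ol H(p)-C\delta$. Let $\delta\to0$.
\end{proof}

\end{document}
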